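\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newproof{proof}{Proof}

\begin{document}
\title{On the additive chromatic number of bipartite and planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Label the vertices of a graph $G$ with integers from $\{1,\ldots,k\}$, and colour each vertex with the sum of the labels of its neighbours. The least $k$ for which this can give a proper colouring is the additive chromatic number $\eta(G)$. In 2009 Czerwi\'nski, Grytczuk and \.Zelazny conjectured, as a vertex counterpart of the 1--2--3 Conjecture, that $\eta(G)\leq\chi(G)$. We disprove this conjecture and show that no function of $\chi$ bounds $\eta$: for every large $n$ there is a bipartite graph of order $n$ with $\eta(G)>n^{1/28}$. Moreover, for every fixed $k\geq 2$ it is NP-hard to distinguish bipartite graphs with $\eta(G)\leq 2$ from those with $\eta(G)>k$. Sparsity, on the other hand, does bound $\eta$. We prove that $\eta(G)\leq 12\lceil{\rm mad}(G)/2\rceil^2$ for every graph with an edge, and we lower the bound for planar graphs from $468$ to $104$.
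\end{abstract}

\maketitle

\section{Introduction}
\emph{The degrees of a graph rarely form a proper colouring of it.}
One may try to repair this by introducing positive integer weights and replacing degrees with sums of weights. The question is then how large the weights must be. This line of research goes back to the irregularity strength of Chartrand et al.~\cite{Chartrand}, where all vertices have to be told apart. When only neighbours have to be told apart, it leads to three well-known conjectures.

Two of them place the weights on the edges. Karo\'nski, \L uczak and Thomason~\cite{KLT} conjectured that the weights $1,2,3$ suffice for every graph without isolated edges. This \emph{1--2--3 Conjecture} was proved by Keusch~\cite{Keusch}. Flandrin et al.~\cite{Flandrin} required in addition that the weights form a proper edge colouring, and conjectured that $1,\ldots,\Delta+2$ suffice for every connected graph of order at least three other than $C_5$. Bonamy and Przyby{\l}o~\cite{BP} showed that $\Delta+1$ colours are enough for planar graphs with $\Delta\geq 28$ and no isolated edges, and Przyby{\l}o~\cite{Przybylo} obtained the general bound $\Delta+O(\Delta^{1/2})$. Both conjectures express the same expectation, namely that distinguishing neighbours by sums costs almost nothing.

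This paper concerns the third conjecture, which places the weights on the vertices. Given a graph $G=(V,E)$ and a \emph{labelling} $c:V\to\{1,\ldots,k\}$, let
$$d_c(v)=\sum_{u\in N(v)}c(u)$$
be the \emph{sum} at $v$. An edge $uv$ with $d_c(u)=d_c(v)$ is a \emph{conflict}, and a labelling without conflicts is an \emph{additive colouring}, or \emph{lucky labelling}. The least $k$ for which one exists is the \emph{additive chromatic number} $\eta(G)$. The following is known as the \emph{Additive Colouring Conjecture}. It is due to Czerwi\'nski, Grytczuk and \.Zelazny~\cite{CGZ}; see also the survey~\cite{Seamone}.

\begin{conjecture}\label{conj}
Every graph $G$ satisfies $\eta(G)\leq\chi(G)$.
\end{conjecture}

Complete graphs attain this bound. Using the Combinatorial Nullstellensatz, the authors of~\cite{CGZ} proved that $\eta(G)\leq d+1$ if $G$ is bipartite and has an orientation with all out-degrees at most $d$. They also showed that $\eta$ is bounded on planar graphs. Bartnicki et al.~\cite{Bartnicki} reduced the planar bound to $468$, bounded $\eta$ in terms of the acyclic chromatic number, and pointed out that it was not even known whether $\eta$ is bounded on bipartite graphs. Akbari et al.~\cite{Akbari} proved that $\eta(G)\leq\Delta^2-\Delta+1$ for $\Delta\geq 2$. Sever\'{\i}n~\cite{Severin} verified Conjecture~\ref{conj} for several families and for all graphs with at most ten vertices. Ahadi et al.~\cite{Ahadi} showed that deciding whether $\eta(G)=2$ is NP-complete for $3$-colourable planar graphs.

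We show that for vertex weights the expectation above is wrong. Conjecture~\ref{conj} predicts $\eta\leq 2$ for bipartite graphs, whereas Theorem~\ref{th:poly} gives bipartite graphs in which $\eta$ is a fixed power of the order. Theorem~\ref{th:hard} shows that $\eta$ is also hard to approximate on this class. Theorem~\ref{th:sparse} provides a replacement for the conjecture, with the maximum average degree ${\rm mad}(G)$ in place of $\chi(G)$. To our knowledge, no bound in terms of ${\rm mad}(G)$ alone was known for non-bipartite graphs. These results do not bear on the conjecture of Flandrin et al., and they leave open whether Conjecture~\ref{conj} holds for planar graphs.

Our starting point is the count behind the extension arguments of~\cite{BP}: a colouring can be completed when the attainable sums outnumber the sums to be avoided. With weights on vertices this count can be turned against the colourer. If every vertex of a graph is replaced with $s$ twins, the number of attainable sums grows linearly in $s$, while each edge becomes $s^2$ edges, which can be made to forbid different values. A divisibility obstruction remains, and we remove it with an intersection graph of segments in a grid. Some ingredients are classical. Attaching a gadget to every subset of a large independent set is the idea of Tutte's construction~\cite{Descartes}. The pigeonhole principle for prefix sums and the use of popular differences are standard in additive combinatorics. The double counting in Section~\ref{sec:sparse} is that of Chiba and Nishizeki~\cite{CN}.

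\section{Main results}

\begin{theorem}\label{th:poly}
For every sufficiently large $n$ there is a bipartite graph $G$ of order $n$ with $\eta(G)>n^{1/28}$.
\end{theorem}

\begin{theorem}\label{th:hard}
For every fixed $k\geq 2$ it is NP-hard to distinguish bipartite graphs $G$ with $\eta(G)\leq 2$ from bipartite graphs $G$ with $\eta(G)>k$.
\end{theorem}

\begin{theorem}\label{th:sparse}
Every graph $G$ with at least one edge satisfies $\eta(G)\leq 12\lceil{\rm mad}(G)/2\rceil^2$. Every planar graph $G$ satisfies $\eta(G)\leq 104$.
\end{theorem}

We have not tried to optimise the exponent in Theorem~\ref{th:poly}. The graphs built in its proof satisfy $\eta(G)>k$ and ${\rm mad}(G)\leq 4k^{14}$. Hence a polynomial dependence on ${\rm mad}(G)$ in Theorem~\ref{th:sparse} is necessary even for bipartite graphs.

All graphs are finite and simple. We write $[k]=\{1,\ldots,k\}$, and $c(A)=\sum_{v\in A}c(v)$ for a set $A$ of vertices. The notation $d_L$ is used for any weighting $L$ of the vertices of a graph. A hypergraph is \emph{$k$-colourable} if its vertices can be coloured with $k$ colours so that no edge is monochromatic.

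We use two known theorems. The first is due to Hakimi~\cite{Hakimi}: for an integer $d$, a graph has an orientation with all out-degrees at most $d$ if and only if ${\rm mad}(G)\leq 2d$. The second, needed only for Theorem~\ref{th:hard}, is due to Dinur, Regev and Smyth~\cite{DRS}: for every fixed $k\geq 2$ it is NP-hard to distinguish $2$-colourable $3$-uniform hypergraphs from those that are not $k$-colourable.

\section{Unavoidable configurations}

We begin with a counterexample to Conjecture~\ref{conj} that can be checked by hand and shows the mechanism in its simplest form.

\begin{observation}\label{obs:small}
There is a bipartite graph $G$ with $\eta(G)\geq 3$.
\end{observation}
\begin{proof}
Take disjoint sets $X$ and $Y$ of $11$ and $23$ isolated vertices. For every $6$-subset $X'$ of $X$, every $12$-subset $Y'$ of $Y$ and all $i,j\in\{1,2\}$, add the following gadget. Replace each vertex of a $6$-cycle with a class of three twins, so that consecutive classes are completely joined. In each class on one side of the cycle, join the three twins to $2/i$, $4/i$ and $6/i$ vertices of $X'$, respectively. In each class on the other side, join them to $0$, $6/j$ and $12/j$ vertices of $Y'$. The resulting graph is bipartite.

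Let $c$ be a labelling with $1$ and $2$. There is a gadget for which $c$ equals $i$ on $X'$ and $j$ on $Y'$. In it, the vertices of $X\cup Y$ contribute $2,4,6$ to the twins of each class on the first side, and $0,6,12$ on the second.

The rest of the sum at a twin depends only on its class and lies between $6$ and $12$. Call it the \emph{value} of the class. The three values on one side add up to twice the total label of the other side, so they are not all odd. Hence the parities do not alternate along the cycle, and there are adjacent classes whose values $u$ (first side) and $v$ (second side) have the same parity. Every even number between $-6$ and $6$, and in particular $u-v$, has the form $y-x$ with $y\in\{0,6,12\}$ and $x\in\{2,4,6\}$. The two corresponding twins are adjacent and have sums $u+x=v+y$.$~\blacksquare$
\end{proof}

For more labels we need a substitute for the $6$-cycle. Call the elements of $[N]\times[N]$ \emph{cells}. For $x\in[N]$ and $0\leq i<j\leq N$, the set $\{x\}\times\{i+1,\ldots,j\}$ is a \emph{vertical segment} and $\{i+1,\ldots,j\}\times\{x\}$ is a \emph{horizontal segment}. A single cell gives one segment of each kind, and we regard these two as different. Let $J_N$ be the bipartite graph whose vertices are the segments, a vertical and a horizontal one being adjacent if they share a cell. Each side of $J_N$ has $N\binom{N+1}{2}\leq N^3$ vertices.

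A set $D\subseteq[R]$ is \emph{$(m,R)$-unavoidable} if among any $m+1$ distinct elements of $\{0,1,\ldots,R\}$ some two differ by an element of $D$. For example, the multiples of $m$ in $[R]$ form such a set.

\begin{lemma}\label{lem:grid}
Let $N=2m-1$, and let $D_1$ and $D_2$ be $(m,R)$-unavoidable. Let $L$ be a weighting of the vertices of $J_N$ with positive integers such that $d_L(z)\leq R$ for every segment $z$. Then there are a vertical segment $z$ and an adjacent horizontal segment $z'$ with $d_L(z)\in D_1$ and $d_L(z')\in D_2$.
\end{lemma}
\begin{proof}
Fix $x\in[N]$. Let $h(y)>0$ be the total weight of the horizontal segments containing the cell $(x,y)$, and put $U(j)=h(1)+\ldots+h(j)$, with $U(0)=0$. A horizontal segment has at most one cell in column $x$. Therefore
$$d_L(\{x\}\times\{i+1,\ldots,j\})=U(j)-U(i),$$
and $0=U(0)<U(1)<\ldots<U(N)\leq R$.

Call a cell \emph{bad} if it lies in no vertical segment $z$ with $d_L(z)\in D_1$. Suppose that column $x$ contains $m$ bad cells $(x,y_1),\ldots,(x,y_m)$. Then $U(j)-U(i)\in D_1$ for some $i<j$ in $\{0,y_1,\ldots,y_m\}$. The segment $\{x\}\times\{i+1,\ldots,j\}$ contains the bad cell $(x,j)$, a contradiction. So there are at most $N(m-1)$ bad cells in total.

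By symmetry, at most $N(m-1)$ cells lie in no horizontal segment $z'$ with $d_L(z')\in D_2$. Since $2N(m-1)<N^2$, some cell lies in segments of both required kinds, and these two segments are adjacent.$~\blacksquare$
\end{proof}

The same argument applies to weights from an abelian group of order $m$, since two of any $m+1$ prefix sums are then equal. It gives two adjacent segments with sum zero. Thus the bipartite graph $J_{2m-1}$ has no additive colouring over any abelian group of order $m$. Bartnicki et al.~\cite{Bartnicki} had obtained $m$-chromatic graphs with this property.

Now let $X$ and $Y$ be disjoint sets of vertices, with no edges inside $X\cup Y$. Let $\mathcal A=(A_1,\ldots,A_s)$ be a sequence of subsets of $X$, and let $\mathcal B=(B_1,\ldots,B_s)$ be a sequence of subsets of $Y$. To \emph{attach the gadget} $\Gamma_N(\mathcal A,\mathcal B)$ means to do the following.
\begin{enumerate}
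\item For every segment $z$ of $J_N$, add $s$ new vertices $z_1,\ldots,z_s$, called its \emph{clones}.
\item For every edge $zz'$ of $J_N$, join all clones of $z$ to all clones of $z'$.
\item Join $z_\alpha$ to all vertices of $A_\alpha$ if $z$ is vertical, and to all vertices of $B_\alpha$ if $z$ is horizontal.
\end{enumerate}
However many gadgets we attach, the graph remains bipartite. One side consists of $X$ and the horizontal clones, and the other of $Y$ and the vertical clones. No further edges will ever be added at a clone.

\begin{lemma}\label{lem:gadget}
Let $N=2m-1$ and $R\geq ksN^3$. Let $c$ be a labelling, with values in $[k]$, of a graph in which $\Gamma_N(\mathcal A,\mathcal B)$ has been attached. Suppose that $D_1$ and $D_2$ are $(m,R)$-unavoidable and that
\begin{equation}\label{eq:cover}
\text{for all $u\in D_1$, $v\in D_2$ there are $\alpha,\beta\in[s]$ with } u+c(A_\alpha)=v+c(B_\beta).
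\end{equation}
Then $c$ has a conflict.
\end{lemma}
\begin{proof}
Put $L(z)=c(z_1)+\ldots+c(z_s)$ for every segment $z$. In $J_N$ we have $d_L(z)\leq ksN^3\leq R$. Lemma~\ref{lem:grid} gives adjacent segments $z$ and $z'$, vertical and horizontal respectively, with $u=d_L(z)\in D_1$ and $v=d_L(z')\in D_2$. Take $\alpha,\beta$ as in~(\ref{eq:cover}). The clones $z_\alpha$ and $z'_\beta$ are adjacent, and
$$d_c(z_\alpha)=u+c(A_\alpha)=v+c(B_\beta)=d_c(z'_\beta).~\blacksquare$$
\end{proof}

Condition~(\ref{eq:cover}) involves only the labels on $X\cup Y$. It therefore suffices to attach enough gadgets that, for every labelling of $X\cup Y$, one of them satisfies~(\ref{eq:cover}).

\section{Bipartite graphs are not additively colourable with few labels}

We do this in two ways. The first is explicit and gives Theorem~\ref{th:hard}. The second is random and gives graphs of polynomial order.

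\subsection{An explicit construction}

Fix $k\geq 2$ and set
$$g=3\cdot k!,\qquad N=2g-1,\qquad s=3kN^3,\qquad R=ksN^3=\frac{s^2}{3},\qquad t=gs^2.$$
Let $H$ be a $3$-uniform hypergraph. For each vertex $w$ of $H$ take a set $X_w$ of $kt$ vertices, these sets being disjoint, and let $X$ be their union. Let $Y$ be another set of $kt$ vertices.

For each edge $\{w_1,w_2,w_3\}$ of $H$, with its vertices listed in a fixed order, attach the gadget $\Gamma_N(\mathcal A,\mathcal B)$ for \emph{every} pair of sequences $\mathcal A,\mathcal B$ of length $s$ such that
\begin{itemize}
\item each $A_\alpha$ consists of one vertex of $X_{w_1}$, one vertex of $X_{w_2}$ and some vertices of $X_{w_3}$, and $|A_\alpha|$ is divisible by $3$;
\item each $B_\beta$ is a subset of $Y$, and $|B_\beta|$ is divisible by $3$.
\end{itemize}
Every clone has degree at most $\Lambda=sN^3+kt+2$. Finally, join $2\Lambda+1$ new pendant vertices to each vertex of $X\cup Y$. Denote the resulting bipartite graph by $G_k(H)$.

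\begin{lemma}\label{lem:explicit}
If $H$ is not $k$-colourable, then $\eta(G_k(H))>k$. If $H$ is $2$-colourable, then $\eta(G_k(H))\leq 2$.
\end{lemma}
\begin{proof}
Suppose that $H$ is not $k$-colourable, and let $c$ be any labelling of $G_k(H)$ with values in $[k]$. In each $X_w$ some label $i(w)$ occurs at least $t$ times, and in $Y$ some label $j$ occurs at least $t$ times. The colouring $w\mapsto i(w)$ of $H$ has a monochromatic edge $\{w_1,w_2,w_3\}$. Let $i$ be its colour.

For $\alpha,\beta\in[s]$, the numbers $g(R+\alpha)/i$ and $gs\beta/j$ are positive multiples of $3$ not exceeding $t$. Hence one of the gadgets attached for this edge has
$$|A_\alpha|=\frac{g(R+\alpha)}{i},\qquad |B_\beta|=\frac{gs\beta}{j}$$
for all $\alpha$ and $\beta$, with every vertex of every $A_\alpha$ labelled $i$ and every vertex of every $B_\beta$ labelled $j$. For this gadget
$$c(B_\beta)-c(A_\alpha)=g(s\beta-\alpha-R).$$
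The expression $s\beta-\alpha$ takes every value from $0$ to $s^2-1$, and $s^2-1\geq 2R$. So the differences above include all multiples of $g$ between $-R$ and $R$. Thus~(\ref{eq:cover}) holds with $D_1=D_2$ equal to the set of multiples of $g$ in $[R]$. By Lemma~\ref{lem:gadget} with $m=g$, the labelling $c$ has a conflict.

Now suppose that $f:V(H)\to\{1,2\}$ leaves no edge of $H$ monochromatic. Label every vertex of $X_w$ with $f(w)$, and every vertex outside $X$ with $1$. A vertex of $X\cup Y$ has sum greater than $2\Lambda$, while each of its neighbours has sum at most $2\Lambda$. So only two clones could be in conflict.

Since $s$ and all $|B_\beta|$ are divisible by $3$, so is the sum at every horizontal clone. In a gadget attached for $\{w_1,w_2,w_3\}$, each $A_\alpha$ has $|A_\alpha|-2\equiv 1\pmod 3$ vertices in $X_{w_3}$. Hence the sum at a vertical clone is congruent modulo $3$ to $f(w_1)+f(w_2)+f(w_3)$, which equals $4$ or $5$. There is therefore no conflict.$~\blacksquare$
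\end{proof}

Taking for $H$ the complete $3$-uniform hypergraph on $2k+1$ vertices, we already obtain an explicit bipartite graph with $\eta>k$ for every $k$.

\subsection{Proof of Theorem~\ref{th:hard}}
For fixed $k$, the graph $G_k(H)$ has a bounded number of vertices and edges for each vertex and each edge of $H$, and it can be built in polynomial time. The theorem follows from Lemma~\ref{lem:explicit} and the theorem of Dinur, Regev and Smyth.$~\blacksquare$

\subsection{Random intervals}

The graphs above are huge because they contain a gadget for every possible monochromatic set. We now replace monochromatic sets with random intervals. Let $k$ be sufficiently large, and set
$$m=2k+1,\qquad N=2m-1\leq 5k,\qquad s=\left\lfloor\frac{k^{10}}{125}\right\rfloor,\qquad T=k^{14}.$$
Then $ksN^3\leq T$, so Lemma~\ref{lem:gadget} applies with $R=T$. Let $X=\{x_1,\ldots,x_T\}$ and $Y=\{y_1,\ldots,y_T\}$. An \emph{interval} of $X$ or of $Y$ is a non-empty set of its vertices with consecutive indices. Each of $X$ and $Y$ has $\binom{T+1}{2}\leq T^2$ intervals.

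\begin{lemma}\label{lem:random}
For every labelling $c:X\cup Y\to[k]$ there are $(m,T)$-unavoidable sets $D_1,D_2$ with the following property. If $A_1,\ldots,A_s$ are intervals of $X$ and $B_1,\ldots,B_s$ are intervals of $Y$, all chosen independently and uniformly at random, then~(\ref{eq:cover}) holds with probability at least $\frac12$.
\end{lemma}
\begin{proof}
Let $P$ be the set of prefix sums $c(x_1)+\ldots+c(x_i)$, $0\leq i\leq T$, and define $Q$ in the same way for $Y$. Both sets consist of $T+1$ integers between $0$ and $kT$. Any two distinct elements of $P$ determine an interval of $X$ whose total label is their difference, and likewise for $Q$. Put
$$P_v=\{p\in P: p+v\in P\},\qquad Q_u=\{q\in Q:q+u\in Q\},$$
$$D_1=\left\{u\in[T]:|Q_u|\geq\frac{T}{3k}\right\},\qquad D_2=\left\{v\in[T]:|P_v|\geq\frac{T}{3k}\right\}.$$

\begin{claim}\label{cl:popular}
The sets $D_1$ and $D_2$ are $(m,T)$-unavoidable.
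\end{claim}
\begin{proof}
By symmetry we consider only $D_2$. Let $0\leq U_1<\ldots<U_{2k+2}\leq T$ be integers. The translates $P+U_i$ have $T+1$ elements each. They all lie in $\{0,\ldots,(k+1)T\}$, a set of size at most $(k+1)(T+1)$. By inclusion--exclusion,
$$\sum_{i<j}|(P+U_i)\cap(P+U_j)|\geq(2k+2)(T+1)-(k+1)(T+1)=(k+1)(T+1).$$
There are $(k+1)(2k+1)$ terms, so one of them is at least $\frac{T+1}{2k+1}\geq\frac{T}{3k}$. This term equals $|P_{U_j-U_i}|$, and hence $U_j-U_i\in D_2$.$~\blacksquare$
\end{proof}

Fix $u\in D_1$ and $v\in D_2$. Call a pair $(A,B)$, consisting of an interval of $X$ and an interval of $Y$, \emph{good} if $u+c(A)=v+c(B)$.

\begin{claim}\label{cl:pair}
A uniformly random pair $(A,B)$ is good with probability at least $\frac{1}{486k^5T}$.
\end{claim}
\begin{proof}
The differences $p-q$ with $p\in P_v$ and $q\in Q_u$ take at most $2kT+1\leq 3kT$ values. By the Cauchy--Schwarz inequality, the number of quadruples $(p,p',q,q')\in P_v^2\times Q_u^2$ with $p-q=p'-q'$ is at least
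$$\frac{(|P_v||Q_u|)^2}{3kT}\geq\frac{T^3}{243k^5}.$$
By symmetry, in at least half of them the number $y=p'-p=q'-q$ is non-negative. For such a quadruple, the elements $p<p'+v$ of $P$ determine an interval $A$ with $c(A)=y+v$. The elements $q<q'+u$ of $Q$ determine an interval $B$ with $c(B)=y+u$. The pair $(A,B)$ is good, and different quadruples give different pairs. As there are at most $T^4$ pairs altogether, the claim follows.$~\blacksquare$
\end{proof}

Let $s_0=\lceil 50k^{19/2}\rceil$. Then $s_0\leq T$ and $s_0^2\geq 2500k^5T$.

\begin{claim}\label{cl:block}
With probability at least $\frac12$, some pair $(A_\alpha,B_\beta)$ with $\alpha,\beta\in[s_0]$ is good.
\end{claim}
\begin{proof}
Let $Z$ be the number of $(\alpha,\beta)\in[s_0]^2$ for which $(A_\alpha,B_\beta)$ is good. By Claim~\ref{cl:pair}, $\mathbb EZ\geq 2500/486>5$.

Labels are positive, so at most one interval with a given first vertex has a given total label. Hence a fixed interval of $X$ forms a good pair with at most $T$ intervals of $Y$, which is a fraction at most $2/T$ of them. The same holds with $X$ and $Y$ exchanged. Splitting the terms of $Z^2$ according to whether the two pairs of indices agree in no, both or exactly one coordinate, we get
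$$\mathbb EZ^2\leq(\mathbb EZ)^2+\mathbb EZ+2s_0\cdot\frac2T\cdot\mathbb EZ\leq(\mathbb EZ)^2+5\,\mathbb EZ\leq 2(\mathbb EZ)^2.$$
Therefore $\Pr(Z>0)\geq(\mathbb EZ)^2/\mathbb EZ^2\geq\frac12$.$~\blacksquare$
\end{proof}

The set $[s]$ contains $\lfloor s/s_0\rfloor=\Omega(\sqrt k)$ disjoint blocks of $s_0$ indices, and Claim~\ref{cl:block} applies to each block independently. So the probability that no pair $(A_\alpha,B_\beta)$ is good is at most $2^{-\lfloor s/s_0\rfloor}$, which is less than $\frac{1}{2T^2}$ for large $k$. A union bound over the at most $T^2$ choices of $(u,v)$ completes the proof.$~\blacksquare$
\end{proof}

\subsection{Proof of Theorem~\ref{th:poly}}
Let $n$ be large and put $k=\lfloor n^{1/28}\rfloor$. We keep the notation of the previous subsection. Attach to $X\cup Y$
$$M=\lfloor 2T\log_2k\rfloor+1$$
gadgets $\Gamma_N(\mathcal A,\mathcal B)$, choosing the sequences $\mathcal A,\mathcal B$ independently for each gadget as in Lemma~\ref{lem:random}.

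Fix a labelling of $X\cup Y$ with values in $[k]$, and take the sets $D_1,D_2$ given for it by Lemma~\ref{lem:random}. The probability that~(\ref{eq:cover}) fails for all $M$ gadgets is at most $2^{-M}<k^{-2T}$. There are only $k^{2T}$ such labellings. Hence the gadgets can be chosen so that, for every labelling of $X\cup Y$, at least one of them satisfies~(\ref{eq:cover}). By Lemma~\ref{lem:gadget}, the resulting bipartite graph has no additive colouring with labels in $[k]$.

Each gadget has at most $2sN^3\leq 2k^{13}$ clones. The order of the graph is thus at most
$$2T+2k^{13}M=O(k^{27}\log k),$$
which is at most $k^{28}\leq n$ for large $k$. Adding isolated vertices, we obtain a bipartite graph $G$ of order $n$ with $\eta(G)\geq k+1>n^{1/28}$.$~\blacksquare$

\medskip
Every edge of this graph is incident with a clone, and every clone has degree at most $sN^3+T\leq 2k^{14}$. This gives the bound ${\rm mad}(G)\leq 4k^{14}$ mentioned in Section~2.

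\section{Sparse graphs are additively colourable with few labels}\label{sec:sparse}

The label of a vertex can affect very many edges, even in a planar graph. We get round this by giving up the small labels. When all labels are within a constant factor of each other, an edge whose ends have very different numbers of private neighbours is never a conflict. The remaining edges can be dealt with greedily.

\subsection{Critical edges}

\begin{lemma}\label{lem:sparse}
Suppose that $G$ has an orientation with all out-degrees at most $d$. Let $1\leq a\leq b$ be integers with
$$2d^2\left(1+\frac ba\right)<b-a+1.$$
Then $G$ has an additive colouring with labels in $\{a,\ldots,b\}$.
\end{lemma}
\begin{proof}
For an edge $uv$ let $N_{uv}=N(u)\smallsetminus N(v)$, and call $S(uv)=N_{uv}\cup N_{vu}$ the \emph{support} of $uv$. It contains both $u$ and $v$. For every labelling $c$,
\begin{equation}\label{eq:diff}
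d_c(u)-d_c(v)=c(N_{uv})-c(N_{vu}).
\end{equation}
Call $uv$ \emph{critical} if $a|N_{uv}|\leq b|N_{vu}|$ and $a|N_{vu}|\leq b|N_{uv}|$. By~(\ref{eq:diff}), only critical edges can be conflicts of a labelling with values in $\{a,\ldots,b\}$.

\begin{claim}\label{cl:light}
For every non-empty set $F$ of critical edges, some vertex lies in the supports of at least one and at most $b-a$ edges of $F$.
\end{claim}
\begin{proof}
Let $W$ be the union of the supports of the edges of $F$, and let $d_W$ denote degrees in $G[W]$. Consider an edge $uv\in F$ oriented from $u$ to $v$. We have $u\in W$ and $N_{uv}\subseteq W$. Since $uv$ is critical,
$$|S(uv)|=|N_{uv}|+|N_{vu}|\leq\left(1+\frac ba\right)|N_{uv}|\leq\left(1+\frac ba\right)d_W(u).$$
Every vertex is the tail of at most $d$ edges, and in particular $G[W]$ has at most $d|W|$ edges. Hence
$$\sum_{e\in F}|S(e)|\leq\left(1+\frac ba\right)d\sum_{u\in W}d_W(u)\leq 2d^2\left(1+\frac ba\right)|W|<(b-a+1)|W|.$$
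So some vertex of $W$ lies in at most $b-a$ of the supports.$~\blacksquare$
\end{proof}

Apply Claim~\ref{cl:light} to the set of all critical edges. Let $w_1$ be the vertex obtained, and let $F_1$ be the set of critical edges whose supports contain $w_1$. Discard $F_1$ and repeat with the remaining critical edges until none is left. This gives distinct vertices $w_1,\ldots,w_r$ and a partition $F_1,\ldots,F_r$ of the critical edges. For each $j$ we have $|F_j|\leq b-a$, and the support of every edge of $F_j$ contains $w_j$ but none of $w_1,\ldots,w_{j-1}$.

Give the label $a$ to all vertices other than $w_1,\ldots,w_r$, and then label $w_r,w_{r-1},\ldots,w_1$ in this order. When we reach $w_j$, it is the only unlabelled vertex in the support of each edge of $F_j$. By~(\ref{eq:diff}), each such edge forbids at most one label for $w_j$. Hence one of the $b-a+1$ labels is available. Later choices do not affect the edges of $F_j$, so the final labelling has no conflict.$~\blacksquare$
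\end{proof}

\subsection{Proof of Theorem~\ref{th:sparse}}
Let $d=\lceil{\rm mad}(G)/2\rceil\geq 1$. By Hakimi's theorem, $G$ has an orientation with all out-degrees at most $d$. Lemma~\ref{lem:sparse} applies with $a=5d^2$ and $b=12d^2$, because $\frac{34}{5}d^2<7d^2+1$.

If $G$ is planar, then ${\rm mad}(G)<6$ and we may take $d=3$. Lemma~\ref{lem:sparse} then applies with $a=43$ and $b=104$, because $18\cdot\frac{147}{43}<62$.$~\blacksquare$

\end{document}
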